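# $N$ Soliton Solutions to the Yu–Toda–Sasa–Fukuyama Equation in (3+1) Dimensions and Their Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $N$ we construct real, nonsingular $N$ soliton solutions of the Yu–Toda–Sasa–Fukuyama (YTSF) equation that are not invariant under any spatial translation. Their fronts are hyperbolic paraboloids, and they lie on a background linear in the transverse variables. We then classify the nondegenerate solutions of Hirota's form with $N\ge2$, allowing variable wave numbers, phases and interaction coefficients and an arbitrary background. Apart from solutions of KP type and of Bogoyavlenskii–Schiff type, only the new family occurs.

## 1. Introduction

The KdV equation has two well known extensions to (2+1) dimensions: the KP equation, and the Bogoyavlenskii–Schiff (BS) equation [1–3]. Yu, Toda, Sasa and Fukuyama [4] proved the $N$ soliton formula for the BS equation and combined the two extensions into one equation in (3+1) dimensions. Its potential form is

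$$E[\phi]\equiv-4\phi_{xt}+\phi_{xxxz}+4\phi_x\phi_{xz}+2\phi_{xx}\phi_z+3\phi_{yy}=0,\qquad u\equiv\phi_x. \tag{1}$$

They found a travelling solitary wave. However, their two soliton solution existed only when (1) was reduced to (2+1) dimensions.

The BS solitons were later extended to Wronskians containing arbitrary functions [5]. For (1), Ma, Huang and Zhang [6] obtained two classes of two and three wave solutions, of the forms $f(x+z,y,t)$ and $f(x+y,z,t)$, and raised the question of more general ones. Breathers, lumps and rogue waves have been reported in many papers, for example [7, 8], usually after a linear substitution that removes one variable. Non-travelling waves with arbitrary functions were found by Yan [9], and a variable coefficient KdV equation was used as an auxiliary equation in [10]. To our knowledge, no family of $N$ interacting solitons of different amplitudes has been found outside the KP and BS types.

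In this paper we give such a family for every $N$, and we prove that it is the only nondegenerate one of Hirota's form. The construction is a direct reduction in the spirit of Clarkson and Kruskal [11], in which two KdV flows are used at once. The classification rests on the compatibility conditions of the Painlevé expansion [12].

Sec. 2 presents the solutions and their properties, and Sec. 3 proves that they satisfy (1). Sec. 4 contains the classification. In Sec. 5 we discuss the scope of the results.

## 2. Exact $N$ Soliton Solutions of the YTSF Equation

We first recall the KdV solitons. Consider the following pair of equations for $W(X,T,R)$:

$$W_T=W_{XXX}+3W_X^2, \tag{2}$$

$$W_{XR}=W_{XXXT}+4W_XW_{XT}+2W_{XX}W_T. \tag{3}$$

These are the potential KdV equation and the potential BS equation. Given (2), equation (3) is the fifth order KdV flow. Put

$$\tau_N=\sum_{I\subset\{1,\dots,N\}}\eta^*_I\prod_{j\in I}\epsilon_je^{\lambda_j},\qquad \lambda_j=k_jX+k_j^3T+k_j^5R, \tag{4}$$

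$$\eta^*_I=\prod_{i<j\in I}\eta^*_{ij},\qquad \eta^*_{ij}=\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2, \tag{5}$$

where $k_j$ and $\epsilon_j$ are constants. Then $W=2\partial_X\log\tau_N$ satisfies (2) by [13]. It satisfies (3) by the $N$ soliton formula of [4], with transverse wave numbers $k_j^3$.

We now turn to (1). A prime on a function of $t$ denotes its derivative.

**Theorem 1.** *Let $\sigma\neq0$, $g$, $\gamma$, $\mu$, $\nu$, $\kappa$, $\ell$ be smooth functions of $t$ such that, with $\beta=2\sigma'/\sigma$,*

$$12\mu g^2=\sigma^3(\beta'-\beta^2). \tag{6}$$

*Define*

$$b=gy+\beta z+\gamma,\qquad T=\mu z+\nu,\qquad R=\tfrac14\int\sigma^2\mu\,dt, \tag{7}$$

$$X=\sigma x+\sigma^{-2}\big[2(\mu'-\beta\mu)z^2+4(\nu'-\gamma\mu)z-4\mu g\,yz\big]+\kappa y+\ell. \tag{8}$$

*Then there is a function $a(y,z,t)$, polynomial in $y$ and $z$, with*

$$3a_{yy}=4(b_t-bb_z), \tag{9}$$

$$2\sigma^2(a_z+\beta x)=4\sigma(X_t-bX_z)-3X_y^2. \tag{10}$$

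*For every solution $W$ of (2) and (3), the function*

$$\phi=a+bx+\sigma W(X,T,R) \tag{11}$$

*solves (1).*

The proof is given in Sec. 3. Any positive $\sigma$ and any nonvanishing $g$ may be chosen, and (6) then defines $\mu$.

For example, take $\sigma=e^t$, $g=1$ and $\gamma=\nu=\kappa=\ell=0$. Then $\mu=-e^{3t}/3$, and we obtain

$$\phi=x(y+2z)+\tfrac49(z^3-y^3)-\tfrac83y^2z+2\partial_x\log\tau_N,$$

$$\lambda_j=p_j\Big(x+\tfrac43yz-\tfrac23z^2\Big)-\tfrac13p_j^3z-\tfrac1{60}p_j^5,\qquad p_j=k_je^t. \tag{12}$$

Here the background $u=y+2z$ is stationary. The choice $\sigma^2=\operatorname{sech}2t$, $g=1$ gives instead solitons whose amplitudes are bounded for all time.

Now take real data with $0<k_1<\dots<k_N$ and $\epsilon_j>0$. Then $\tau_N>0$, so the solution is smooth everywhere, and $u-b$ decays exponentially in $x$. At any time when $\mu g\neq0$ it has the following two properties.

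*The fronts are hyperbolic paraboloids and interact elastically.* The limits $z\to\pm\infty$ send $T$ to infinity. The classical asymptotics of KdV solitons [14] therefore give, uniformly in $x$ and $y$,

$$u-b-\frac{\sigma^2}{2}\sum_{j=1}^Nk_j^2\operatorname{sech}^2\frac{\lambda_j+\log\epsilon_j+\Delta_j^\pm}{2}\longrightarrow0\qquad(T\to\pm\infty),$$

where $\Delta_j^+=\sum_{i>j}\log\eta^*_{ij}$ and $\Delta_j^-=\sum_{i<j}\log\eta^*_{ij}$. By (8), the surfaces $\lambda_j=\text{const}$ are hyperbolic paraboloids. In a plane $z=\text{const}$ they are parallel lines whose direction turns with $z$. In a plane $y=\text{const}$ they cross one another.

*Neither $u$ nor $u-b$ is invariant under a spatial translation.* If $\mathbf n\cdot\nabla u=0$ for a constant vector $\mathbf n$, the limit $x\to\infty$ gives $\mathbf n\cdot\nabla b=0$. So it suffices to treat $u-b=\sigma^2V$, where $V=W_X$. Invariance means

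$$(n_1\sigma+n_2X_y+n_3X_z)V_X+n_3\mu V_T=0.$$

Differentiate in $y$ at fixed $X$ and $z$. Since $X_{yz}\ne0$, we get $n_3=0$. Then $n_1\sigma+n_2X_y=0$ for all $z$, and hence $\mathbf n=0$.

Thus no linear change of the spatial coordinates removes a variable from these solutions, even if the change depends on time.

## 3. Analytical Proof of the $N$ Soliton Solutions

We first show that $a$ exists. The terms in $x$ on the two sides of (10) agree, because $\beta=2\sigma'/\sigma$. Hence (9) and (10) prescribe $a_{yy}$ and $a_z$ as polynomials in $y$ and $z$. Equation (9) gives

$$(a_{yy})_z=\tfrac43(\beta'-\beta^2).$$

On the right of (10), only $bX_z$ is quadratic in $y$, so

$$(a_z)_{yy}=-4gX_{yz}/\sigma=16\mu g^2/\sigma^3.$$

These agree by (6), and $a$ is obtained by integration.

Next we substitute (11) into (1). Note that $X_{yy}=b_{yy}=0$. The terms nonlinear in $W$ combine with $\phi_{xxxz}$ into

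$$\sigma^4X_z(W_{XXXX}+6W_XW_{XX})+\sigma^4T_z(W_{XXXT}+4W_XW_{XT}+2W_{XX}W_T).$$

By (2) and (3), this equals $\sigma^4(X_zW_{XT}+T_zW_{XR})$. Collecting the remaining terms, we find

$$\begin{aligned}E[\phi]={}&\big[3a_{yy}-4b_t+4bb_z\big]+4\sigma\big[\sigma b_z-2\sigma'\big]W_X\\&+\sigma\big[2\sigma^2(a_z+b_zx)-4\sigma(X_t-bX_z)+3X_y^2\big]W_{XX}\\&+\sigma^2\big[\sigma^2X_z-4T_t+4bT_z\big]W_{XT}+\sigma^2\big[\sigma^2T_z-4R'\big]W_{XR}.\end{aligned}$$

The first and third brackets vanish by (9) and (10). The second and fifth vanish by (7). The fourth vanishes because (8) gives

$$\sigma^2X_z=4T_t-4bT_z. \tag{13}$$

Theorem 1 is proved. ∎

## 4. Classification of the $N$ Soliton Solutions with Variable Coefficients

We now let every quantity in Hirota's form vary:

$$\phi=\phi_0+2\partial_x\log\tau,\qquad \tau=\sum_{I\subset\{1,\dots,N\}}\eta_I\prod_{j\in I}\epsilon_je^{\theta_j},\qquad\theta_j=p_j(x-\psi_j). \tag{14}$$

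Here $\eta_I=1$ for $|I|\le1$. The background $\phi_0$ is an arbitrary function of $(x,y,z,t)$, and $u_0=\phi_{0x}$. The coefficients $p_j,\psi_j,\eta_I$ are arbitrary functions of $(y,z,t)$. All functions are analytic, real or complex, and we work near a generic point.

As usual for an $N$ soliton formula, (14) must solve (1) for all values of the constants $\epsilon_j$. This condition is polynomial in the $\epsilon_j$, so zero and complex values may be used. We call (14) *nondegenerate* if the following hold.

- **(H1)** The $p_j$ are distinct, and no nonempty subset of them has sum identically zero. This holds, for example, if $0<p_1<\dots<p_N$.
- **(H2)** Each $\theta_j$ depends on $z$. (For functions independent of $z$, equation (1) is linear.)

**Theorem 2.** *Let $N\ge2$, and let (14) be a nondegenerate solution of (1). Then one of the following holds.*

*(a) (KP type) $u-u_0$ depends on $x$ and $z$ only through $x+m(t)z$.*

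*(b) (BS type) $u-u_0$ depends on $x$ and $y$ only through $x-A(t)y$.*

*(c) $\phi$ is a solution of Theorem 1, with $W=2\partial_X\log\tau_N$ and $\mu g\not\equiv0$.*

In the proof, $\eta_I^*$ denotes (5) with $p_j$ in place of $k_j$.

### 4.1 Conditions at a pole

Suppose that a solution has the expansion

$$\phi=2\xi^{-1}+h_0+h_1\xi+h_2\xi^2+\cdots,\qquad \xi=x-\chi(y,z,t).$$

With $D=\partial_z+\chi_z\partial_x$, the three terms of (1) that contain $z$ derivatives equal

$$-\chi_z(\phi_{xxx}+3\phi_x^2)_x+D\phi_{xxx}+4\phi_xD\phi_x+2\phi_{xx}D\phi .$$

At the orders $\xi^{-2}$ and $\xi^{-1}$ they contribute $-24h_2\chi_z\xi^{-2}-8h_{2,z}\xi^{-1}$. The only other contribution at these orders is $6\chi_{yy}\xi^{-2}$, from $3\phi_{yy}$. Therefore

$$\chi_{yy}=4h_2\chi_z,\qquad h_{2,z}=0. \tag{15}$$

### 4.2 One soliton and the background

Setting all $\epsilon_j=0$ gives $E[\phi_0]=0$. Now keep one $\epsilon_j$ and drop its index. Then $\phi=\phi_0+p+pf$, where $f=\tanh\frac12(\theta+\log\epsilon)$.

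With dots denoting derivatives in $\theta$, we have $\dot f=(1-f^2)/2$, $\ddot f=-f\dot f$ and $f^{(3)}=\dot f-3\dot f^2$. These give

$$E[\phi]=E[\phi_0+p]+Q_1f+Q_2\dot f+pQ_3\ddot f,$$

where

$$\begin{aligned}Q_1&=2p_zu_{0x}+3p_{yy},\\ Q_2&=-8pp_t+2pp_z(p^2+4u_0)+4p^2u_{0z}+2p\theta_zu_{0x}+6p_y\theta_y+3p\theta_{yy},\\ Q_3&=(p^2+4u_0)p\theta_z-4p\theta_t+2p^2(\phi_{0z}+p_z)+3\theta_y^2.\end{aligned} \tag{16}$$

The functions $f,\dot f,\ddot f$ have degrees $1,2,3$ in $f$, and $\epsilon$ is arbitrary. Hence $Q_1=Q_2=Q_3=0$.

For $\epsilon=-e^{-C}$ there is a pole at $\chi=\psi+C/p$, with $h_2=\frac12u_{0x}(\chi)$. So (15) holds with these values for every $C$. We distinguish two cases.

**The case $p_z\not\equiv0$.** By $Q_1=0$ and (15), $u_{0x}=2c$ with $c=c(y,t)$. The coefficient of $x^2$ in $E[\phi_0]$ gives $c_{yy}=0$. The equation $Q_1=0$ and the coefficient of $x^2$ in $Q_3$ give

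$$4cp_z+3p_{yy}=0,\qquad 8cpp_z+3p_y^2=0.$$

It follows that $s=\sqrt p$ is linear in $y$ and that $4css_z=-3s_y^2$. If $s_y\ne0$, then $s$, a polynomial of degree one in $y$, would divide a nonzero constant. Hence $p_y=0$, and then $c=0$.

**The case $p_z\equiv0$.** Here $\psi_z\not\equiv0$ by (H2), and $p_{yy}=0$ by $Q_1=0$. The first equation of (15), for all $C$, reads

$$u_{0x}\psi_z=\tfrac12\psi_{yy}+(p_y/p)^2(x-\psi).$$

Thus $\phi_0=a+bx+cx^2+vx^3$, with coefficients depending on $(y,z,t)$ and

$$6v\psi_z=(p_y/p)^2 .$$

The second equation of (15) gives $v_z=0$ and $c_z=-3v\psi_z$. If $v\equiv0$, we obtain $p_y=c_z=0$.

Suppose $v\not\equiv0$. Then $p$ is a function of $t$ times $Y=y-y_0(t)$, and

$$\psi_z=\frac1{6vY^2},\qquad c_z=-\frac1{2Y^2}.$$

The coefficient of $x^3$ in $E[\phi_0]$ is $36vc_z+3v_{yy}$. Its vanishing gives $v=v_1(t)Y^3+v_2(t)Y^{-2}$. Since $\psi_{zz}=0$, differentiating (15) in $z$ shows that $\psi_z$ is linear in $y$. This forces $v_1=0$. The functions $y_0$ and $v_2$ are determined by the background, so they are common to all solitons.

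We are left with two possibilities.

- **(I)** $v=v_2(t)Y^{-2}\not\equiv0$. Every $p_j$ is a function of $t$ times $Y$, and $\psi_{j,z}=1/(6v_2(t))$ for all $j$.
- **(II)** $v=0$ and $\phi_0=a+bx+c(y,t)x^2$. For all $j$,

$$p_{j,y}=0,\qquad cp_{j,z}=0,\qquad\psi_{j,yy}=4c\psi_{j,z}. \tag{17}$$

In case (II), expanding $Q_3=0$ in powers of $x-\psi$ gives, for each soliton,

$$4p_t=(p^2+4b)p_z+2p(b_z-4c\psi_z), \tag{18}$$

$$4\psi_t-(p^2+4b)\psi_z+2(b_z-4c\psi_z)\psi+2a_z+2p_z+3\psi_y^2=0. \tag{19}$$

### 4.3 The interaction coefficients

Fix a set $I$ with $|I|\ge2$ and an index $j\in I$. Put $\epsilon_i=0$ for $i\notin I$ and $\epsilon_j=-e^{-C}$. When the remaining $\epsilon_i$ are small, $\tau$ has a simple zero $x=\chi$ near $\chi^0=\psi_j+C/p_j$. Define

$$Z_i=\epsilon_ie^{p_i(\chi^0-\psi_i)},\qquad Z=\prod_{i\in I\setminus\{j\}}Z_i,\qquad S=\sum_{i\in I}p_i .$$

Write $h_2=\frac12u_{0x}(\chi)+H$, where $H$ is the third $x$ derivative of $\log(\tau/(x-\chi))$ at $x=\chi$. Both $\chi-\chi^0$ and $H$ are power series in the $Z_i$ without constant term. We claim that their coefficients of $Z$ are

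$$[Z]\chi=-\frac{\eta_I}{p_j}+\cdots,\qquad [Z]H=\frac{S^2(S-p_j)^2}{4p_j}\,\eta_I+\cdots, \tag{20}$$

where the omitted terms depend only on the $p_i$ and on the $\eta_J$ with $J\subsetneq I$.

To see this, put $\zeta=x-\chi^0$. The unperturbed $\tau$ is $1-e^{p_j\zeta}$. At order $Z$, the term containing $\eta_I$ changes $\log\tau$ by

$$\eta_IZ\,\frac{e^{S\zeta}}{e^{p_j\zeta}-1}=\eta_IZ\sum_{n\ge0}\mathcal B_n(S/p_j)\frac{(p_j\zeta)^{n-1}}{n!},$$

where $\mathcal B_n$ are the Bernoulli polynomials. The polar part shifts the zero by $-\eta_IZ/p_j$. The fourth derivative of $\log((e^{p_j\zeta}-1)/\zeta)$ at $\zeta=0$ is $-p_j^4/120$. Hence $H$ changes by

$$\eta_IZp_j^3\Big[\tfrac14\mathcal B_4(S/p_j)+\tfrac1{120}\Big].$$

Since $\mathcal B_4(s)=s^2(s-1)^2-\frac1{30}$, this proves (20).

We draw two consequences.

**Lemma 1.** *If $p_{j,z}=0$ and $\psi_{j,z}=-m(t)$ for all $j$, then (a) holds.*

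*Proof.* The $Z_i$ and $v$ are independent of $z$. By (20), the coefficient of $Z$ in $h_2$ is

$$\frac{S^2(S-p_j)^2-12v}{4p_j}\,\eta_I+\cdots,$$

where the omitted terms involve only $v$, the $p_i$ and the lower $\eta_J$. The factor of $\eta_I$ is nonzero. In case (II) this follows from (H1). In case (I) its two terms contain different powers of $Y$. Now $h_{2,z}=0$ gives $\eta_{I,z}=0$ by induction on $|I|$. Hence $\tau$ is a function of $x+m(t)z$, $y$ and $t$. ∎

**Lemma 2.** *Suppose that $\eta_J=\eta_J^*$ for all $J\subsetneq I$, which is automatic when $|I|=2$. Put $\delta=\eta_I-\eta_I^*$. Then*

$$[Z]H=\frac{S^2(S-p_j)^2}{4p_j}\,\delta,$$

*and all other square-free monomials in the $Z_i$ have coefficient zero in $H$.*

*Proof.* The series $H$ is a universal function of the $p_i$, $\eta_J$ and $Z_i$. The KdV solitons with constant $p_i$ and $\theta_i=p_i(x+z)+p_i^3t/4$ solve (1). Their poles have $\chi_{yy}=0$ and $\chi_z=-1$. So (15) shows that $H\equiv0$ when $\eta_J=\eta_J^*$ for all $J\subset I$. Now apply (20). ∎

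Lemma 1 settles case (I). From here on we assume (II).

### 4.4 Two solitons

Take $I=\{i,j\}$, and put $d=\psi_j-\psi_i$ and $\delta=\eta_{ij}-\eta^*_{ij}$. At the pole of soliton $j$ we have $Z_i=\epsilon_ie^{p_i(d+C/p_j)}$. The first order terms of $\chi$ and $h_2$ are

$$\chi^{(1)}=\frac{1-\eta_{ij}}{p_j}Z_i,\qquad h^{(1)}=\frac{S^2p_i^2}{4p_j}\,\delta Z_i .$$

Equations (15) give

$$h^{(1)}_z=0,\qquad \chi^{(1)}_{yy}=4c\chi^{(1)}_z+4h^{(1)}\big(\psi_{j,z}+C(1/p_j)_z\big). \tag{21}$$

We also need one relation that holds whenever $p_{i,z}=p_{j,z}=d_z=0$. In that situation, (18) shows that $b_z-4c\psi_{j,z}$ is a function $\beta(t)$. The difference of the two equations (19) is then

$$4d_t+2\beta d-(p_j^2-p_i^2)\psi_{j,z}+3d_y(2\psi_{j,y}-d_y)=0. \tag{22}$$

**Lemma 3.** *If $d_y\not\equiv0$, then $p_{i,z}=p_{j,z}=0$, and $\psi_{i,z}=\psi_{j,z}$ is a function of $t$ alone.*

*Proof.* Suppose first that $\delta\equiv0$. Since $\eta_{ij}^*\neq1$, equations (17) and (21) give $Z_{i,yy}=4cZ_{i,z}$. Together with $d_{yy}=4cd_z$, this yields $p_i^2d_y^2=0$, a contradiction. Hence $\delta\not\equiv0$.

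If $c\not\equiv0$, then $p_{j,z}=0$ by (17). If $c\equiv0$, divide the second equation of (21) by $Z_i$. Its left side is then independent of $C$, so again $p_{j,z}=0$. By symmetry, $p_{i,z}=0$.

The first equation of (21), at the two poles, says that $\delta e^{p_id}$ and $\delta e^{-p_jd}$ are independent of $z$. Since $p_i+p_j\not\equiv0$, we get $d_z=\delta_z=0$. The second equation of (21) now gives $\psi_{j,zz}=0$. Finally, the $z$ derivative of (22) is $6d_y\psi_{j,yz}=0$. ∎

If the functions $\psi_{j,y}$ are not all equal, the pairs with $d_y\not\equiv0$ connect all the indices. Lemmas 3 and 1 then give (a).

Suppose that they are all equal and that $c\not\equiv0$. Then (17) gives $p_{j,z}=d_z=0$, so $d$ depends only on $t$. By (22) and (H1), so does $\psi_{j,z}$. Lemma 1 again gives (a).

In the remaining case, (17) gives

$$c=0,\qquad p_j=p_j(z,t),\qquad \psi_j=A(z,t)y+B_j(z,t). \tag{23}$$

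### 4.5 The remaining case

We first show that $\eta_I=\eta_I^*$ for every $I$. Otherwise, take a minimal $I$ with $\delta=\eta_I-\eta_I^*\not\equiv0$. By (23), the $Z_i$ are independent of $y$. By (20) and Lemma 2, the terms of order $Z$ in (15) give, for each $j\in I$,

$$-\delta_{yy}=S^2(S-p_j)^2\,\delta\,\big(\psi_{j,z}+C(1/p_j)_z\big),\qquad \partial_z\Big(\frac{S^2(S-p_j)^2}{p_j}\,\delta Z\Big)=0 .$$

The first equation holds for all $C$, so $p_{j,z}=0$ for all $j\in I$. The second then reads

$$\delta_z/\delta+S\psi_{j,z}-\sum_{i\in I}p_i\psi_{i,z}=0 .$$

Thus $\psi_{j,z}$ is the same for all $j\in I$, and it is nonzero by (H2). The first equation now shows that $(S-p_j)^2$ is independent of $j$. For $|I|=2$ this means $p_i^2=p_j^2$. For $|I|\ge3$ it gives three distinct functions with the same square. Both contradict (H1).

Therefore $\tau$ depends on $x$ and $y$ only through $x-Ay$. If $A_z\equiv0$, we have (b). Assume from now on that $A_z\not\equiv0$.

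**The background.** The equation $E[\phi_0]=0$ consists of $b_{yy}=0$ and (9). So we may write

$$b=g(z,t)y+b_0(z,t),\qquad a=\sum_{n=0}^4a_n(z,t)y^n,$$

with $9a_4=-gg_z$ and $3a_2=2(b_{0t}-b_0b_{0z})$. The coefficients of $y^4$, $y^2$ and $y$ in (19) give

$$a_{4,z}=0,\qquad 2gA_z=g_zA+a_{2,z}, \tag{24}$$

$$p_j^2A_z+4gB_{j,z}-2g_zB_j\ \text{ is independent of }j. \tag{25}$$

Since $N\ge2$ and $A_z\not\equiv0$, equation (25) forces $g\not\equiv0$.

The coefficient of $y$ in (18) gives $(gp_j^2)_z=0$, so $p_j^2=K_j(t)/g$. Divide (18) by $p_j$ and subtract the results for $j=1,2$:

$$4\partial_t\log(p_1/p_2)=-(K_1-K_2)\frac{g_z}{2g^2}.$$

The left side depends only on $t$, so $g_z/g^2$ is independent of $z$. By (24), so is $gg_z$. If $g_z\not\equiv0$, their quotient $g^3$ would be independent of $z$, which is absurd.

Hence $g$ and the $p_j$ depend only on $t$. Equation (18) now gives

$$p_j=k_j\sigma(t),\qquad b=gy+\beta z+\gamma(t),\qquad\beta=2\sigma'/\sigma,$$

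with constants $k_j$. By (24), $A_z=(\beta'-\beta^2)/(3g)$. Therefore $\mu\equiv\sigma^3A_z/(4g)$ is a nonzero function of $t$ that satisfies (6).

**The phases.** Integrating (25) in $z$, we can write

$$\theta_j/k_j=X+k_j^2\mu z+L_j(t),$$

where $X=\sigma(x-Ay)+X_0(z,t)$ is independent of $j$. The equation $Q_3=0$ becomes

$$G_0+k_j^2G_1=k_j^4\sigma^2\mu-4L_j',$$

where

$$G_0=4(X_t-bX_z)-\sigma(2\phi_{0z}+3A^2),\qquad G_1=4\mu'z-4b\mu-\sigma^2X_z.$$

Since $k_1^2\ne k_2^2$, both $G_0$ and $G_1$ depend only on $t$. Adding a function of $t$ to $X$ and subtracting it from every $L_j$, we arrange that $G_0=0$. This is (10).

Define $\nu$ by $4\nu'=-G_1$. With $T=\mu z+\nu$, this is (13). Since $X$ is linear in $y$, equation (13) integrates to (8). Finally,

$$L_j=k_j^2\nu+k_j^4R+\text{const},$$

with $R$ as in (7). Thus $\theta_j=\lambda_j+\text{const}$, and (c) holds. Theorem 2 is proved. ∎

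## 5. Discussions

Equation (1) has $N$ soliton solutions that depend on all three space variables, for every $N$, and Theorem 2 determines all nondegenerate ones of Hirota's form. The variable $z$ acts as the KdV time, while the evolution in $t$ involves the fifth order flow. The background $gy$ makes the two compatible with the turning of the fronts.

This background is unbounded, and by Theorem 2 that cannot be avoided. If $u_0$ is bounded in space, every nondegenerate solution (14) with $N\ge2$ is of KP or BS type. This explains why the calculations with constant wave numbers in [4, 6] led only to reductions.

The assumptions $N\ge2$ and $p_i\ne p_j$ are both needed. By (16), a single soliton with $\phi_0=0$ and constant $p$ exists with

$$\psi=A(w)y+B(w)-\tfrac34A(w)^2t,\qquad w=z+\tfrac14p^2t,$$

for arbitrary functions $A$ and $B$. It belongs to the kind of non-travelling waves studied in [9]. The choice $e^{-pB}=\sum_j\epsilon_je^{r_jw}$ gives a twisted version of the V soliton of [4], in which all the $p_j$ coincide.

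Our results do not make (1) integrable: the conditions (15) still restrict its pole surfaces. They also do not provide the integrable (3+1) dimensional system asked for at the end of [4], and they leave open the classification of solutions whose phases are nonlinear in $x$.
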